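# Exact Waves that Change the Topology of Space

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We construct classical string solutions, exact in $\alpha'$, in which the topology of space changes with no singularity and at constant string coupling. The internal conformal field theory follows an arbitrary path in its moduli space as a function of light-cone time, and it may pass from one branch of that space to another. We show that such paths join all ten closed flat three-manifolds, each multiplied by a circle. In the bosonic string any one of them can therefore evolve into any other, so that Betti numbers and orientability change dynamically. In the same way $S^3\times S^1$ evolves into a lens space times a circle. This last transition is also realized in an exact closed cosmology with timelike dependence.

## 1. Introduction, Results and Conclusions

String theory can assign a regular worldsheet theory to a situation in which classical geometry has broken down. Topology change is a clear instance, and families of static vacua joining distinct manifolds have long been known [2,3]. To see the change happen in time, one must follow a solution through a region of string size. The $\alpha'$ expansion fails there, so an exact solution is needed.

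Kiritsis and Kounnas [1] found such solutions by giving a time dependence to the modulus $R$ of the Cartan-deformed $SU(2)$ and $SL(2,\mathbb R)$ WZW models. Conformal invariance leaves three families, the solutions of $\dot R=C_1R^2+C_2$. Their example of topology change has non-compact slices, which are singular on one side of the transition. They asked which other paths in $O(d,d)$ give exact solutions.

Later work went in several directions. Dynamical flops were found in supergravity [4]. Sen [5] produced large regions of a topologically different vacuum inside flat space, with higher-derivative corrections that are small but not zero. Hellerman and Swanson [6] gave exact transitions driven by a light-like tachyon, in linear dilaton backgrounds that are strongly coupled in the past.

The closest work concerns waves. Flat transverse spaces with light-cone dependence are known to be exact [7,8]. For a curved conformal transverse space, Tseytlin [8] isolated the equations that remain to be solved. Fabinger and Hellerman [9] described supersymmetric backgrounds as sequences of static solutions labelled by a null coordinate, and showed that worldsheet instantons can repair their degenerations. The idea of crossing a stringy region of moduli space along a null direction is theirs, and we claim no novelty for smooth supersymmetric paths such as the flop.

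Our results are the following.

**i)** Every finite chain of marginal deformations of a compact unitary CFT is traversed by an exact wave. Neither supersymmetry nor a geometric description is needed. The chain may turn corners at points where different branches of the moduli space meet. The whole backreaction is one equation, (3.2), and it can be solved with constant coupling.

**ii)** The $\sigma$-model on $N\times S^1$ is joined by such a chain to the one on $T^4$, for each of the ten closed flat three-manifolds $N$. This extends to three dimensions the connection between the torus and the Klein bottle found at $c=2$ [13], which rests on the $c=1$ multicritical point [12].

Together these give the main result.

> Let $N_1$ and $N_2$ be closed flat three-manifolds, with any flat metrics. The critical bosonic string has a classical solution, exact in $\alpha'$, which equals $\mathbb R^{1,21}\times N_1\times S^1$ at light-cone times $u<0$ and $\mathbb R^{1,21}\times N_2\times S^1$ at $u>\Delta$. The 22-dimensional metric is smooth and geodesically complete. The 22-dimensional string coupling is constant, and the internal theory is a compact unitary CFT at every $u$.

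**iii)** The $SU(2)_k$ model of [1], with one circle added, passes from $S^3\times S^1$ to $L(p,q)\times S^1$ for every lens space with $p\mid k$. This happens in a wave, and also in a closed universe with timelike dependence.

We know of no earlier exact solution that changes the first Betti number or the orientability of space while staying regular and weakly coupled at all times.

There are limits to what is shown. We work at string tree level. Result (ii) concerns the bosonic string, with its usual tachyon, although (i) holds for type II strings as well. The waves have infinite transverse extent and, like other plane waves, are not globally hyperbolic [18]. The question of [1] is answered for light-like dependence, where every path is exact. We do not classify the exact timelike paths.

## 2. The time-independent models

We set $\alpha'=1$. A CFT will be called *compact* if it is unitary and has a unique vacuum and a discrete spectrum. An *arc* is a family $C_\lambda$ of compact CFTs, with $\lambda$ in a closed interval, generated by

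$$
\delta S=\frac{\delta\lambda}{\pi}\int d^2x\,O_\lambda,\qquad \langle O_\lambda(x)O_\lambda(0)\rangle=\frac{\chi(\lambda)}{|x|^4}. \tag{2.1}
$$

Here $O_\lambda$ has weights $(1,1)$, all correlators are smooth in $\lambda$, and $\chi$ is the Zamolodchikov metric. A *chain* is a finite sequence of arcs, each ending on a theory isomorphic to the one where the next begins. We write $C\sim C'$ when a chain joins $C$ to $C'$.

All arcs in this section are abelian current-current deformations [16], or quotients of these by a symmetry that commutes with the deformation.

### Twisted products

Let $F$ be a compact CFT and $g$ an element of a compact Lie group of its symmetries. Define

$$
M_R(F,g)=(F\times\mathbb R)/\mathbb Z, \tag{2.2}
$$

where the generator acts as $g$ on $F$ and translates the line by $2\pi R$. There is no anomaly and no discrete torsion, because $H^3(\mathbb Z,U(1))=H^2(\mathbb Z,U(1))=0$. On a closed worldsheet $\Sigma$,

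$$
Z=Z_0\,R\sum_{m\in H^1(\Sigma,\mathbb Z)}Z_F[m]\;e^{-\pi R^2\|m\|^2}. \tag{2.3}
$$

The factor $Z_0$ comes from the oscillators of the line, $\|m\|$ is the Hodge norm, and $Z_F[m]$ has monodromy $g^{m(\Gamma)}$ around each cycle $\Gamma$. If $F$ is a $\sigma$-model and $g$ a geometric symmetry, (2.2) is the $\sigma$-model on the mapping torus of $g$.

Two operations leave $M_R(F,g)$ in the same class under $\sim$.

**1)** We may change $R$, or move $F$ along an arc that preserves $g$.

**2)** We may replace $g$ by any element of the same connected component of the symmetry group.

The first is immediate. For the second we use a theorem of de Siebenthal [15]: in a compact Lie group, every element of the component of $g$ is conjugate to $ge^{\xi}$ for some Lie algebra element $\xi$ fixed by $g$. Conjugate elements give isomorphic theories, so it suffices to treat $ge^{s\xi}$ with $0\le s\le1$.

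The generator $\xi$ is the charge of a left current plus that of a right current. Both currents are $g$-invariant, so they survive in (2.2) along with the two currents of the line. The parameter $s$ is a Wilson line for them. Let a state have left and right charges $Q$, winding $w$ and momentum $\nu/R$. Regarding $\xi$, suitably normalized, as a vector in the charge space with its indefinite product, we have

$$
(Q,\nu,w)\longrightarrow\left(Q+sw\,\xi,\;\;\nu-s\,\xi\cdot Q-\tfrac12s^2w\,\xi^2,\;\;w\right). \tag{2.4}
$$

This preserves $Q^2+2\nu w$. It is an $O(2,2,\mathbb R)$ rotation of abelian charges, and hence an arc [16].

### Flat three-manifolds

A toroidal theory $F$ is a splitting of the lattice $\Gamma^{d,d}$ into left and right subspaces. Let $a$ be an automorphism of this lattice of finite order. The splittings fixed by $a$ form a non-empty connected set, since they are the fixed points of a finite group of isometries of a symmetric space of non-positive curvature.

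On this set $a$ lifts to a symmetry $g$ of $F$. The lift involves only the cocycle of the lattice, so it can be kept fixed as the splitting varies. Two lifts differ by an element of the connected group $U(1)^{2d}$. By (1) and (2), the class of $M_R(F,g)$ depends only on the conjugacy class of $a$. We call it $[a]$.

Suppose the current algebra is enhanced at some point fixed by $a$. Let $W$ belong to the Weyl group of the left and right algebras there. Then $W$ lifts to the identity component of the symmetry group, and (2) gives

$$
[Wa]=[a]. \tag{2.5}
$$

The fixed set of $Wa$ is in general different from that of $a$, so the rule can be applied again somewhere else.

There are ten closed flat three-manifolds [14]. We take $B=0$ on $N\times S^1$. The flat metrics on a given $N$ are parametrized by a convex cone, so the choice of metric does not affect the class.

Seven of the ten are mapping tori of $T^2$. Their monodromies are

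$$
1,\qquad -1,\qquad \mathrm{diag}(1,-1),\qquad \sigma,\qquad\rho_3,\qquad\rho_4,\qquad\rho_6, \tag{2.6}
$$

where $\sigma$ exchanges the two basis vectors and $\rho_j$ is the rotation by $2\pi/j$. We include the extra circle in the fibre, so that $F$ is a three-torus. The same symbols will denote the induced maps of $\Gamma^{3,3}$. The class $[1]$ is that of $T^4$.

**(i) Diagonal monodromies and $\rho_4$.** On a product of three self-dual circles the algebra is $su(2)^3$ on each side, and every diagonal matrix $D$ of signs is a Weyl element. Thus $[D]=[1]$. The same point is fixed by $\sigma$, and $\rho_4=D\sigma$ for a suitable $D$. Thus $[\rho_4]=[\sigma]$.

**(ii) $\rho_3$ and $\rho_6$.** Rotations preserve the area and the $B$-field of a hexagonal two-torus. Both maps therefore fix the $SU(3)_1$ point. There $\rho_3$ turns the left and right root hexagons by $2\pi/3$, so it is a Weyl element and $[\rho_3]=[1]$. Since $\rho_3\rho_6=\mathrm{diag}(-1,-1,1)$, case (i) gives $[\rho_6]=[1]$.

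**(iii) $\sigma$.** Here we need the extra circle. Consider the $SO(6)_1$ point,

$$
\Gamma^{3,3}=\{(P;\bar P):\;P,\bar P\in D_3^*,\;\;P-\bar P\in D_3\}, \tag{2.7}
$$

with norm $P^2-\bar P^2$. The lattice $D_3$ consists of the integer vectors with even sum, and $D_3^*=\mathbb Z^3\cup(\mathbb Z+\frac12)^3$. Let $r$ reverse the third component of both $P$ and $\bar P$. The lattice vectors

$$
e=\tfrac12(1,1,1;\,1,1,1),\qquad e'=\tfrac12(1,1,1;\,-1,1,-1) \tag{2.8}
$$

satisfy

$$
e^2=e'^2=0,\qquad e\cdot e'=1,\qquad e\cdot re=e\cdot re'=e'\cdot re'=0. \tag{2.9}
$$

So $\langle e,e'\rangle$ and $\langle re,re'\rangle$ are orthogonal copies of $\Gamma^{1,1}$, exchanged by $r$. Their complement is even and unimodular of signature $(1,1)$, and is a third copy. The $-1$ eigenspace of $r$ is two-dimensional and is spanned by $e-re$ and $e'-re'$. Hence $r$ acts trivially on the third copy, and $r$ is conjugate to $\sigma$.

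Now $-r$ reverses two components on each side, so it is a Weyl element. By (2.5) and case (i),

$$
[\sigma]=[r]=[(-r)\,r]=[\mathrm{diag}(-1,-1,-1)]=[1]. \tag{2.10}
$$

**(iv) Holonomy $\mathbb Z_2\times\mathbb Z_2$.** The remaining three manifolds are quotients of a product of three circles. Write $h$ for the half shift of a circle and $\iota$ for its reflection. The generators are:

| space group | $g_1$ | $g_2$ |
|---|---|---|
| $Pca2_1$ | $(h,\iota,1)$ | $(\iota,\iota,h)$ |
| $Pna2_1$ | $(h,\iota h,1)$ | $(\iota,\iota,h)$ |
| $P2_12_12_1$ | $(h,\iota h,\iota)$ | $(\iota,h,\iota h)$ |

At the self-dual radius $h$, $\iota$ and $\iota h$ are the rotations by $\pi$ about the three axes of the diagonal $SO(3)$ symmetry [12]. Conjugation permutes them arbitrarily, and it can be done on each circle separately.

In the first two rows the theory is $M_R(F,g)$ with the third circle as base. The fibre is $F=T^2/\langle g_1\rangle$, and $g$ is induced by $g_2$. Make the first two circles self-dual and conjugate on the second. On these two circles we obtain $g_1=(h,h)$, with $g_2=(\iota,h)$ in the first row and $g_2=(\iota,\iota)$ in the second.

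The fibre is now a torus with $B=0$, whose lattice is generated by $(\pm\frac12,\frac12)$ in units of the original periods. In this basis $g$ is a lift of $\sigma$ in the first row and of $-1$ in the second. Both cases were treated above.

The last row is the Hantzsche–Wendt manifold. On each circle $g_1$ and $g_2$ are distinct and non-trivial. At self-dual radii we may thus conjugate them to $(h,h,h)$ and $(\iota,\iota,\iota)$. The quotient by $g_1$ is a torus, and $g_2$ acts on it as a lift of $-1$.

All lifts of $-1$ are conjugate, since $\tau g\tau^{-1}=\tau^2g$ for $\tau\in U(1)^6$. Moreover $-1$ fixes every splitting. We can therefore move this new torus to a product of self-dual circles and conjugate $(\iota,\iota,\iota)$ into $(h,h,h)$. The result is toroidal.

This exhausts the list, and we have shown that

$$
N\times S^1\;\sim\;T^4\qquad\text{for every closed flat three-manifold }N. \tag{2.11}
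$$

The extra circle was used only for $\sigma$, $\rho_4$ and $Pca2_1$.

### Lens spaces

Let $F$ be a conformal $\sigma$-model on $X$. Let $g$ generate a free $\mathbb Z_p$ action under which the background descends to $Y=X/\mathbb Z_p$. Then $Z_F[m]$ depends only on the class $\mu$ of $m$ modulo $p$.

Put $m=\mu+pm'$ in (2.3) and apply Poisson resummation to $m'$. The cup product identifies $H^1(\Sigma,\mathbb Z)$ isometrically with its dual. At genus $\ell$ we find

$$
Z=(pR)^{2-2\ell}\,Z_0\,\tilde R\sum_{\mu,\tilde m}\frac1p\,Z_F[\mu]\;e^{\frac{2\pi i}{p}\int\tilde m\cup\mu}\;e^{-\pi\tilde R^2\|\tilde m\|^2},\qquad \tilde R=\frac1{pR}. \tag{2.12}
$$

The first factor is a shift of the dilaton. The quantity $Z_F[\mu]/p$ is the path integral over the maps $\Sigma\to Y$ that pull the covering back to $\mu$. So (2.12) is the $\sigma$-model on $Y\times S^1_{\tilde R}$ with a flat $B$-field of order $p$. This is a T-duality of a familiar kind; see [17] for related examples. It shows that the mapping torus at large $R$ becomes a large $Y\times S^1$ at small $R$.

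Take $X=S^3$ with the $SU(2)_k$ background, and

$$
g:(z_1,z_2)\mapsto(e^{2\pi i/p}z_1,\;e^{2\pi iq/p}z_2),\qquad \gcd(p,q)=1. \tag{2.13}
$$

The flux descends to $Y=L(p,q)$ when $p\mid k$. Since $g$ is connected to the identity, operation (2) switches it on continuously. Shrinking $R$ then gives

$$
S^3\times S^1\;\sim\;L(p,q)\times S^1. \tag{2.14}
$$

The right-hand side carries $k/p$ units of flux and the flat $B$-field of (2.12). For $k\gg p^2$ both ends are large and weakly curved.

## 3. Dynamical Topology Change by Waves

We now traverse a chain in time. Add light-cone coordinates $u,v$ and $n$ flat transverse coordinates $y^i$. On a worldsheet with metric $\gamma$, consider

$$
S=\frac1{4\pi}\int\!\sqrt\gamma\left[-2\,\partial u\cdot\partial v-A_{ij}(u)y^iy^j(\partial u)^2+(\partial y)^2+R^{(2)}\phi(u)\right]+S_C[\lambda(u)]. \tag{3.1}
$$

The last term is the internal theory with the position-dependent coupling $\lambda(u(x))$. The function $\lambda(u)$ is smooth and runs through the arcs in order. We require it to be constant on an interval at each junction. Decoupled CFTs may be added so that the total central charge, including ghosts, vanishes.

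We will show that Weyl invariance of (3.1) is the single equation

$$
\mathrm{tr}\,A+2\phi''=\chi(\lambda)\,\lambda'^2, \tag{3.2}
$$

with no corrections. As in [7], we integrate first at fixed $u(x)$. The fields $y^i$ and the internal theory are then decoupled from each other.

**1) One arc.** Let $\delta\gamma=2\omega\gamma$. Our one general input is the local renormalization group [10,11]. It states that the Weyl variation of a renormalized theory with local couplings is the insertion of a local scalar of dimension two. This scalar is built from the operators of $C_{\lambda(x)}$, the curvature, and derivatives of $\lambda$. Unitarity forbids negative dimensions, so there are three kinds of term.

- Terms with no derivative of $\lambda$ and no curvature are beta functions. They vanish because each $C_\lambda$ is conformal.

- A term with one derivative has the form $\partial_a\lambda\,K^a$, where $K$ is a vector of dimension one. To find $K$ at $\lambda_0$, expand to first order about the constant $\lambda_0$. The term adds a multiple of $K^a\partial_a\omega$ to the Weyl variation of $O$. The components of $K$ are therefore proportional to $L_1O$ and $\bar L_1O$. The state $L_1O$ has left weight zero, so $L_{-1}$ annihilates it, and
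$$
\|L_1O\|^2=\langle O,L_{-1}L_1O\rangle=0. \tag{3.3}
$$
The same holds on the right. Thus $K=0$, at points of enhanced symmetry too.

- Terms with two derivatives, or with the curvature, multiply an operator of dimension zero. In a compact theory this is the identity.

The variation is consequently a c-number. Its most general form is

$$
\delta\log Z_C=\frac1{4\pi}\int\!\sqrt\gamma\;\omega\left[\frac c6R^{(2)}-\hat\chi(\lambda)(\partial\lambda)^2+\nabla^2f(\lambda)\right]. \tag{3.4}
$$

This list of terms is complete for any size of $\lambda$ and of its gradient. We remove $f$ by a counterterm proportional to $\int\!\sqrt\gamma\,R^{(2)}f(\lambda)$.

To find $\hat\chi(\lambda_0)$, work to second order in $\delta\lambda=\lambda-\lambda_0$ with a short-distance cutoff $\epsilon$. The angular average of $\delta\lambda(x')$ about $x$ contains $\frac14|x-x'|^2\nabla^2\delta\lambda$. Therefore

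$$
\frac{\chi}{2\pi^2}\int\!\!\int\frac{\delta\lambda(x)\,\delta\lambda(x')}{|x-x'|^4}\;\supset\;-\frac{\chi}{4\pi}\,\log\frac1\epsilon\int(\partial\,\delta\lambda)^2. \tag{3.5}
$$

A constant $\omega$ shifts $\log(1/\epsilon)$ by $\omega$. Hence $\hat\chi=\chi$ at every $\lambda_0$, in agreement with eq. (2.5) of [11].

**2) Junctions.** Since $\lambda(u)$ pauses at a junction, the parts of the worldsheet on which two successive arcs are active are disjoint closed sets. Between them lies an open region where the theory is their common endpoint.

We join the two descriptions along a level curve of $u$ in this region, using the isomorphism between the endpoints. An isomorphism commutes with the stress tensor, so the curve can be moved freely and adds nothing to the anomaly. The two marginal operators never collide. The anomaly is local, so (3.4) holds on the whole worldsheet.

The pause is needed. At the self-dual radius $J^3\bar J^3$ and $J^1\bar J^1$ are each exactly marginal, but when both act at the same point they generate a beta function for $J^2\bar J^2$.

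**3) Transverse fields and dilaton.** For a real scalar with operator $-\nabla^2+E$, where $\sqrt\gamma E$ is Weyl invariant, the heat kernel gives the exact result

$$
\delta\log Z=\frac1{4\pi}\int\!\sqrt\gamma\;\omega\left[\frac16R^{(2)}-E\right]. \tag{3.6}
$$

For the $y^i$ we take the trace of this with $E=-A(u)(\partial u)^2$. The dilaton term varies through $\delta(\sqrt\gamma R^{(2)})=-2\sqrt\gamma\,\nabla^2\omega$. It adds $2\nabla^2\phi(u)$ inside the bracket.

Formula (3.6) also checks step 1. For a boson $\theta$ of local radius $e^{\lambda(x)}$, the field $e^\lambda\theta$ has $E=(\partial\lambda)^2+\nabla^2\lambda$. This reproduces (3.4) to all orders in $\lambda$, with $\chi=1$.

**4) Light-cone fields.** The field $v$ appears only in the kinetic term. There is no $\langle uu\rangle$ propagator, and so the functional of $u$ produced by steps 1–3 needs no further renormalization. The pair $(u,v)$ contributes only its central charge 2.

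The curvature terms cancel by criticality, and what remains is

$$
\frac1{4\pi}\int\!\sqrt\gamma\;\omega\left[\left(\mathrm{tr}\,A+2\phi''-\chi\lambda'^2\right)(\partial u)^2+2\phi'\,\nabla^2u\right]. \tag{3.7}
$$

The last term is cancelled by the shift $\delta v=\phi'(u)\,\omega$. This establishes (3.2). The cancellation holds for each $u(x)$ separately, so it does not depend on the contour chosen for the light-cone fields.

For type II strings the argument is repeated in $(1,1)$ superspace. The marginal operator is the top component of a superfield $\mathcal O$ of weights $(\frac12,\frac12)$. The anomaly has dimension one and a superderivative has dimension $\frac12$. A term with one superderivative is proportional to $G_{1/2}\mathcal O$ or its right-moving counterpart, and these are null as in (3.3). Terms with two superderivatives multiply the identity, and their bosonic components fix their coefficients. One obtains (3.2) again.

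Finally we identify the coupling. With $f=0$ the operator $O$ has no anomalous Weyl variation, so its one-point function on the sphere vanishes. The sphere partition function of $C_\lambda$ is then constant along each arc, and we match its normalization at the junctions. Thus $e^\phi$ is the string coupling in $n+2$ dimensions.

For $n\ge1$, let $\lambda(u)$ run through the chain during $0<u<\Delta$. Equation (3.2) is solved by

$$
ds^2=-2\,du\,dv-\frac{\chi(\lambda)\lambda'^2}{n}\;y^2\,du^2+dy^2,\qquad\phi=\text{constant}. \tag{3.8}
$$

This solution has the following properties.

- Outside $0<u<\Delta$ it is exactly flat space times the first or the last theory of the chain.

- It is geodesically complete. Geodesics at constant $u$ are straight lines. On the others $u$ is an affine parameter, $y$ obeys the linear equation $y''=-A(u)y$ with bounded $A$, and $v$ follows by integration.

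- The coupling is as weak as we wish, everywhere.

Applying (3.8) with $n=20$ to the chains (2.11) proves the main result.

Both the transverse directions and the null dependence are needed. If $n=0$, equation (3.2) makes $\phi$ convex, and the coupling is bounded only when $\lambda$ is constant. If instead the moduli depend on a single spacetime function $t$, their two-derivative field equation is

$$
(\partial t)^2\,D_t\dot\lambda^I+\left(\Box t-2\,\partial\phi\cdot\partial t\right)\dot\lambda^I=0, \tag{3.9}
$$

where $D_t$ is the covariant derivative of the Zamolodchikov metric. When $(\partial t)^2\neq0$ the path is a geodesic, and its velocity cannot vanish at one point without vanishing identically. At this order, a modulus with timelike dependence can neither stop nor turn a corner.

## 4. The Physical Interpretation

As in [1], we read the topology from the low-energy theory, in the regions where winding states are heavy.

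**A) The Cartan-deformed $SU(2)_k$ model.** This is a $\mathbb Z_k$ quotient of parafermions times a boson whose radius is proportional to $R$. Hence $\chi=1$ for $\lambda=\log R$, and at constant coupling

$$
\mathrm{tr}\,A=(R'/R)^2. \tag{4.1}
$$

The three families of [1] are replaced by an arbitrary positive function $R(u)$. More generally, let $G$ and $B$ be the $O(d,d)$ moduli of the Cartan torus of a compact WZW model. Every path $G(u),B(u)$ is exact, with

$$
\mathrm{tr}\,A=\tfrac14\,\mathrm{tr}\,(G^{-1}G')^2-\tfrac14\,\mathrm{tr}\,(G^{-1}B')^2. \tag{4.2}
$$

For a flat torus this is the known plane-wave equation [8], which is a second check of (3.2).

**B) Flat universes.** The simplest transition takes a two-torus to a Klein bottle. Keep a base circle at a large radius $R_b$, and proceed in three stages separated by pauses.

1. Shrink the radius $R$ of the fibre to 1.
2. Turn on the monodromy $\exp[i\pi s(J^1_0+\bar J^1_0)]$ around the base, with $s$ going from 0 to 1. At $s=1$ it is the reflection of the fibre.
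3. Expand the fibre again.

The second stage is conjugate to a shear of the torus, with metric $(d\theta_1+\frac s2d\theta_2)^2+R_b^2\,d\theta_2^2$. Formula (4.2) then gives the whole profile,

$$
\mathrm{tr}\,A=\left(\frac{R'}R\right)^2+\frac{s'^2}{8R_b^2}. \tag{4.3}
$$

The Wilson line of the second stage belongs to a gauge boson that carries winding and is massless only at $R=1$. This is the step that has no counterpart in general relativity.

In all the solutions obtained from (2.11), $u$ covers the real line along every timelike geodesic. Each inertial observer therefore finds $N_1\times S^1$ in the past and $N_2\times S^1$ in the future, and both can be arbitrarily large.

The change is not a change of duality frame. At large volume the internal theory supplies $2b_1(N)+2$ massless vectors. Their number drops from eight to two when $T^3$ becomes the Hantzsche–Wendt manifold.

**C) Curved spaces and superstrings.** The chain (2.14) has $c=4-6/(k+2)$. We add a decoupled $SL(2,\mathbb R)_{k+4}/U(1)$ cigar [19], with $c=2+6/(k+2)$, and take $n=18$. The coupling is bounded by its value at the tip of the cigar. The wave changes the fundamental group of the compact factor from $\mathbb Z$ to $\mathbb Z_p\times\mathbb Z$.

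For an example with supersymmetric asymptotic vacua, let $X$ in (2.12) be the Fermat quintic with its free $\mathbb Z_5$ action, and take $n=1$ in type II theory. The wave turns the mapping torus of $X$ into $(X/\mathbb Z_5)\times S^1$. With $n=2$, the paths of [3] give exact flops. These supersymmetric examples are of the general kind considered in [9].

**D) Test strings.** In the gauge $u=p^+\tau$, the transverse oscillators obey

$$
\frac{d^2y_m}{dz^2}+\left[\left(\frac{m\Delta}{p^+}\right)^2+\Delta^2A\right]y_m=0,\qquad z=\frac u\Delta. \tag{4.4}
$$

For a profile of fixed shape, $\Delta^2A$ is a smooth function of $z$ with compact support, and it does not depend on $\Delta$. The reflection coefficient of such a potential falls faster than any power of the wave number $m\Delta/p^+$.

The total excitation of these oscillators is therefore finite, and it vanishes faster than any power of $1/\Delta$ as the wave is made thicker. The same holds for the oscillators of a circle of varying radius, with $A$ replaced by $-R''/R$. We have not computed the full scattering matrix of the internal states.

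## 5. An exact closed universe with topology change

Once the twist $g$ is present, the transition (2.14) involves only the radius and has no corner. It can therefore also be realized with timelike dependence and compact slices.

We use the two-dimensional factor of case (ii) of [1]. It is the interior of the $SL(2,\mathbb R)_{k+4}/U(1)$ black hole [19], with its Killing coordinate $\vartheta$ given period $2\pi$. At large $k$,

$$
ds^2=-dt^2+p^2R(t)^2\,d\vartheta^2,\qquad R(t)=\frac1{\sqrt p}\tan\frac t{\sqrt k},\qquad e^{-2\Phi}\propto\cos^2\frac t{\sqrt k}. \tag{5.1}
$$

Multiply this by $SU(2)_k$ with $p\mid k$. Then divide by the $\mathbb Z_p$ that acts as (2.13) together with $\vartheta\to\vartheta+2\pi/p$.

The result is a non-anomalous orbifold of a product of two exact CFTs, so it is exact in the same sense as the solutions of [1]. Its central charge is precisely 5. The slice at time $t$ is $M_{R(t)}(SU(2)_k,g)$, and

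$$
\tilde R=\frac1{\sqrt p}\cot\frac t{\sqrt k},\qquad \frac{\dot R}R=\frac{2}{\sqrt k\,\sin(2t/\sqrt k)}. \tag{5.2}
$$

Take $k\gg p^2$ and put $t_*=\pi\sqrt k/2$. The history has two geometric periods.

- For $1\ll t\ll\sqrt{k/p}$ the evolution is adiabatic and $\tilde R\gg1$. By (2.12), space is a large $L(p,q)\times S^1$.

- For $1\ll t_*-t\ll\sqrt{k/p}$ the evolution is adiabatic and $R\gg1$. Space is a large mapping torus of $g$, which is diffeomorphic to $S^3\times S^1$.

Between these periods the evolution remains adiabatic, and all fields are real and regular. The reduced dilaton satisfies $e^{-2\phi}\propto\sin(2t/\sqrt k)$, so the coupling can be kept small throughout the transition. A closed universe thus changes its fundamental group in finite time.

This solution keeps the singularities that the cosmologies of [1] have at $t=0$ and $t=t_*$. The wave (3.8) joins the same two spaces without them.
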